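\documentclass[aps,prd,12pt,nofootinbib,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}

\title{$V_{us}$ from Hyperon Decays and Lattice QCD at Zero Momentum Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that $|V_{us}|$ can be obtained from a hyperon decay with lattice input at the single point $q^2=0$. Unpolarized data cannot fix $|V_{us}f_1(0)|$, but they fix $|V_{us}|\sqrt{f_1(0)^2+g_1(0)^2}$ whatever the form factor $g_2$ may be. I construct double ratios that give this combination without momentum interpolation and obey the Ademollo-Gatto theorem on every sample of gauge fields. Published data and form factors, with Coulomb and isospin corrections included, give $|V_{us}|=0.2304(30)$ from $\Lambda\to p$ and $0.2412(63)$ from $\Sigma^-\to n$. The average is $0.2324(28)$; the best earlier hyperon result with lattice input is $0.2339(41)$. No new simulation is reported.
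\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model, quarks change flavor through the Cabibbo-Kobayashi-Maskawa matrix, whose first row must satisfy
\begin{equation}
|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2=1 .
\end{equation}
With $|V_{ud}|=0.97367(32)$ this requires $|V_{us}|=0.2280(14)$, while kaon decays give $0.2243(8)$~\cite{PDG}. Hyperon decays offer an independent check, provided that their form factors can be calculated in lattice QCD.

Cabibbo, Swallow and Winston~\cite{CSW} found $|V_{us}|=0.2250(27)$ from hyperons. Their error is purely experimental: they set the vector coupling $f_1(0)$ to its $SU(3)$ value and the weak-electricity form factor $g_2$ to zero. They pointed out that both assumptions fail at second order in $SU(3)$ breaking.

Lattice QCD has since dealt with the first assumption. After the quenched work of Guadagnoli et al.~\cite{GLPS}, Lin~\cite{Lin} obtained the first dynamical result for $\Sigma^-\to n$, $f_1(0)=-0.88(15)$, from a simultaneous fit in momentum and quark mass. Sasaki~\cite{Sasaki} reached $-0.9571(60)$ in the continuum limit. Because $g_2$ was unknown, he used the decay rate to estimate $g_2$, with $V_{us}$ taken from unitarity. Bacchio and Konstantinou~\cite{BK} have now calculated all the $\Lambda\to p$ form factors on one ensemble with physical quark masses and quote $|V_{us}|=0.2300(60)$. BESIII~\cite{BES} combined these form factors with a new branching fraction to get $0.2339(41)$. That is the most precise hyperon determination with lattice input that I know of; Ref.~\cite{White} reviews the field.

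In this work, I first recall how kaon calculations are done directly at zero momentum transfer. I then identify the hyperon observable for which the same is possible, and show that $g_2$ drops out of it exactly. Next I give the lattice ratios that determine it. Finally, I apply the method to published results and summarize what remains to be done.

\section{Lattice $V_{us}$ Calculations at $q^2=0$}

\subsection{$K_{l3}$ Decay}

Kaon experiments measure the shape of the spectrum and report $|V_{us}f_+(0)|$, so the lattice has to supply only one number. Two techniques make that number precise. The double ratio of Hashimoto et al.~\cite{Hashimoto}, applied to kaons by Becirevic et al.~\cite{Becirevic}, cancels the current renormalization and much of the noise. Twisted boundary conditions tune the momentum transfer to $q^2=0$~\cite{GMS,Boyle}.

For hyperons, Refs.~\cite{GLPS,Sasaki} use the double ratio at zero recoil and then fit in $q^2$. Refs.~\cite{Lin,BK} divide three-point by two-point functions and also fit in $q^2$. To follow the kaon strategy, we first need to know which number at $q^2=0$ the experiments measure.

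\subsection{Hyperon Decays}

Consider $B_1\to B_2e^-\bar\nu$, with baryon masses $M_1$ and $M_2$ and $q=p_1-p_2$. The vector matrix element is
\begin{equation}\label{eq:ff}
\langle B_2|\bar u\gamma^\mu s|B_1\rangle=\bar u_2\left[f_1\gamma^\mu-\frac{f_2}{M_1}i\sigma^{\mu\nu}q_\nu+\frac{f_3}{M_1}q^\mu\right]u_1 .
\end{equation}
The axial one has $f_i\to g_i$ and a $\gamma_5$ in front of $u_1$. Define
\begin{equation}
\beta=\frac{M_1-M_2}{M_1},\qquad \eta=\frac{M_1-M_2}{M_1+M_2},\qquad x=\frac{q^2}{(M_1-M_2)^2},
\end{equation}
and the helicity form factors
\begin{equation}\label{eq:hel}
F_+=f_1+\beta\eta xf_2,\quad F_\perp=f_1+\frac{\beta}{\eta}f_2,\quad
G_+=g_1-\beta xg_2,\quad G_\perp=g_1-\beta g_2 .
\end{equation}
Neglect the electron mass, and let $\vartheta$ be the lepton helicity angle in the $e\bar\nu$ rest frame. The standard tree-level distribution for unpolarized baryons~\cite{Kadeer,Detmold} is then
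\begin{equation}\label{eq:dist}
\frac{d^2\Gamma}{dx\,d\cos\vartheta}=|V_{us}|^2K\sqrt{(1-x)(1-\eta^2x)}
\left[\tfrac34L\sin^2\vartheta+\tfrac38T(1+\cos^2\vartheta)+\tfrac34P\cos\vartheta\right],
\end{equation}
where $K=G_F^2(M_1+M_2)^3(M_1-M_2)^5/(192\pi^3M_1^3)$ and
\begin{eqnarray}
L&=&(1-x)F_+^2+(1-\eta^2x)G_+^2,\nonumber\\
T&=&2x\left[\eta^2(1-x)F_\perp^2+(1-\eta^2x)G_\perp^2\right],\nonumber\\
P&=&\pm4\eta x\sqrt{(1-x)(1-\eta^2x)}\,F_\perp G_\perp .
\end{eqnarray}
The sign of $P$ depends on the orientation chosen for $\vartheta$.

This distribution has an exact degeneracy. By Eq.~\ref{eq:hel},
$G_+^2-G_\perp^2=(1-x)\beta g_2(G_++G_\perp)$, which carries the same factor $1-x$ as $F_+^2$ does in $L$. So define a second set of form factors by
\begin{equation}\label{eq:hat}
\hat G_+=\hat G_\perp=G_\perp,\qquad \hat F_\perp=F_\perp,\qquad
\hat F_+^2=F_+^2+(1-\eta^2x)\,\beta g_2\,(G_++G_\perp).
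\end{equation}
The last expression is positive for any realistic $g_2$. The new set leaves $L$, $T$ and $P$ unchanged at every $x$, and it has $\hat g_2=0$. At $x=0$ it gives $\hat g_1=g_1-\beta g_2$ and $\hat f_1^2=f_1^2+g_1^2-\hat g_1^2$.

Thus an unpolarized experiment analyzed with $g_2=0$ measures $|V_{us}\hat f_1(0)|$ and $\hat r=\hat g_1(0)/\hat f_1(0)$. No increase in statistics turns the first of these into $|V_{us}f_1(0)|$. However, the combination
\begin{equation}\label{eq:N}
N\equiv|V_{us}\hat f_1(0)|\sqrt{1+\hat r^2}=|V_{us}|\,H,\qquad H=\sqrt{f_1(0)^2+g_1(0)^2},
\end{equation}
is the same for both sets. It is the intercept of the spectrum, $d\Gamma/dx|_{x=0}=KN^2$. Eq.~\ref{eq:N} holds to all orders in the recoil and in $SU(3)$ breaking, so $H$ plays the role of $f_+(0)$.

The first-order shift of $g_1$, and its effect on the rate, are given in Ref.~\cite{CSW}. Eq.~\ref{eq:hat} is the exact version. As a check, it implies
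$\hat r\approx g_1/f_1-\beta(1+\hat r^2)g_2/f_1$. For $\Sigma^-\to n$, with $g_2$ normalized to $M_1+M_2$, the coefficient is $0.134$. The experimental analysis found $0.133$~\cite{Hsueh,GLPS}.

\subsection{Hyperon Double Ratios}

We now calculate $H$ on the lattice, with $m_u=m_d=m_l$. Twist only the strange quark, by multiplying the $z$-links in its Dirac operator by $e^{iap}$. A baryon with $j$ strange quarks, summed over space, then has momentum $jp\,\hat z$. Leaving the sea untwisted changes single-hadron matrix elements only by terms exponentially small in the box size~\cite{SV}. If $B_1$ has $j$ strange quarks, choose
\begin{equation}\label{eq:twist}
p=\frac{M_1^2-M_2^2}{2k},\qquad k^2=jM_2^2-(j-1)M_1^2 .
\end{equation}
Then $M_1^2=k^2+2jkp$ and $M_2^2=k^2+2(j-1)kp$, so the energies are $E_1=k+jp$ and $E_2=k+(j-1)p$. With $n^\mu=(1,0,0,1)$ this means
\begin{equation}
q^\mu=p\,n^\mu,\qquad q^2=0,\qquad n\cdot p_1=n\cdot p_2=k .
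\end{equation}

Next, contract the currents with $n_\mu$, as in light-front treatments of form factors~\cite{DY}. Since $n\cdot q=0$ and $n_\mu\sigma^{\mu\nu}q_\nu=0$, the terms with $f_2$, $f_3$, $g_2$ and $g_3$ all vanish. For spin up along $z$, a Dirac spinor has upper and lower components $\sqrt{E\pm M}$, and
$(\sqrt{E+M}-\sqrt{E-M})^2=2(E-p_z)=2k$. The bilinear $\bar u_2\,n\!\cdot\!\gamma\,u_1$ is the product of these differences for the two baryons. Inserting $\gamma_5$ exchanges the components of $u_1$. Therefore
\begin{equation}\label{eq:me}
\langle B_2|n\cdot V|B_1\rangle=2kf_1(0),\qquad
\langle B_2|n\cdot A|B_1\rangle=-2kg_1(0).
\end{equation}

Let $C_{ij}$ be the quark-connected three-point function for $B_j\to B_i$, averaged over a sample of gauge fields. The sink and current are summed over space, and we take the upper spin-up component of each baryon field. All four functions use the same Dirac matrix $\mathcal G$, equal to $n\cdot\gamma$ for the vector case and $n\cdot\gamma\,\gamma_5$ for the axial case. The transition currents are $\bar u\mathcal Gs$ and $\bar s\mathcal Gu$. The diagonal currents are listed in Table~\ref{tab:cur}, and each has vector charge one. With $c=|f_1^{SU(3)}|$, form
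\begin{equation}\label{eq:R}
R_{V,A}=\frac{C_{21}C_{12}}{c^2\,C_{11}C_{22}} .
\end{equation}

\begin{table}
\begin{center}
\begin{tabular}{c|cccc}
\hline\hline
Channel & $c^2$ & Current in $B_1$ & Current in $B_2$ & $p$ (MeV)\\
\hline
$\Sigma^-\to n$ & 1 & $\bar s\mathcal Gs$ & $\bar u\mathcal Gu$ & 293\\
$\Lambda\to p$ & $3/2$ & $\bar s\mathcal Gs$ & $(2\bar u\mathcal Gu-\bar d\mathcal Gd)/3$ & 194\\
$\Xi^0\to\Sigma^+$ & 1 & $\bar s\mathcal Gs-\bar u\mathcal Gu$ & $\bar u\mathcal Gu-\bar s\mathcal Gs$ & 150\\
\hline\hline
\end{tabular}
\end{center}
\caption{Diagonal currents, and the twist at the physical masses}\label{tab:cur}
\end{table}

All momenta lie along $z$, so only the spin-up ground states survive at large times. The overlaps, exponentials and renormalization constants then cancel in Eq.~\ref{eq:R}. The diagonal matrix elements are $2k$ and $-2kg_{B_i}$, where $g_{B_i}$ is the connected axial charge of the current in Table~\ref{tab:cur}. Using Eq.~\ref{eq:me}, the large-time limits satisfy
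\begin{equation}\label{eq:master}
f_1(0)^2=c^2R_V,\qquad g_1(0)^2=c^2g_{B_1}g_{B_2}R_A,\qquad
|V_{us}|^2=\frac{N^2}{c^2\left(R_V+g_{B_1}g_{B_2}R_A\right)} .
\end{equation}
There is no fit in $q^2$ and no linear system to solve for the form factors. The charges $g_{B_i}$ are ordinary forward matrix elements and can be calculated at rest.

The Ademollo-Gatto theorem~\cite{AG} states that $|f_1(0)|/c=1+O(\epsilon^2)$, where $\epsilon=m_s-m_l$. Both ratios have this property already at finite statistics, finite times and finite lattice spacing, as long as their denominators do not vanish. I show this channel by channel.

For $\Sigma^-\to n$, the two $d$ quarks are spectators. All four correlators are values of one function $C(X,Y)$, which is bilinear in the propagators $X$ and $Y$ of the active quark after and before the current. Each of $X$ and $Y$ is either the light propagator $S_l$ or the twisted strange one $S_s$.

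The same is true for $\Lambda\to p$. Write $(ab)e=\varepsilon_{ijk}(a_i^TC\gamma_5b_j)e_k$, so that $(ab)=-(ba)$ and $\chi_p=(ud)u$. Marking one $u$ quark as the active quark $h$, in both possible ways, gives
\begin{equation}
(ud)h-(dh)u=\sqrt{\tfrac32}\,\chi_\Lambda[h]-\sqrt{\tfrac12}\,\chi_\Sigma[h],
\end{equation}
with $\chi_\Lambda[h]=[2(ud)h+(uh)d-(dh)u]/\sqrt6$ and $\chi_\Sigma[h]=[(uh)d+(dh)u]/\sqrt2$. These two fields have different spectator isospin, so they do not mix on any gauge field. Call their three-point functions $C_\Lambda(X,Y)$ and $C_\Sigma(X,Y)$. The transition correlators are then $\sqrt{3/2}\,C_\Lambda$. The $u$ and $d$ insertions in the proton are $\frac32C_\Lambda+\frac12C_\Sigma$ and $C_\Sigma$, so the current in Table~\ref{tab:cur} gives exactly $C_\Lambda(S_l,S_l)$.

In both channels, therefore, $R=C(S_l,S_s)C(S_s,S_l)/[C(S_l,S_l)C(S_s,S_s)]$. Substituting $S_s=S_l+\delta S$ and using bilinearity gives the identity
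\begin{equation}\label{eq:id}
R=1+\frac{C(\delta S,S_l)\,C(S_l,\delta S)-C(S_l,S_l)\,C(\delta S,\delta S)}{C(S_l,S_l)\,C(S_s,S_s)} .
\end{equation}
Here $\delta S=-S_s(D_s-D_l)S_l$. The two Dirac operators differ by the mass $\epsilon$ and by the twist $p$, which is itself $O(\epsilon)$ by Eq.~\ref{eq:twist}. Hence $R=1+O(\epsilon^2)$.

For $\Xi^0\to\Sigma^+$, take the fields $(su)s$ and $(us)u$, and write the $u$ and $s$ propagators as $\bar S\mp\delta S/2$. Exchanging them swaps the two factors in the numerator of Eq.~\ref{eq:R}, and also the two in the denominator. So $R$ is an even rational function of $\delta S$. At $\delta S=0$ the contractions have an exact $SU(2)$ symmetry acting on $(u,s)$, with the baryons in a doublet and the currents in a triplet. The Wigner-Eckart theorem then gives $R=1$, and again $R=1+O(\epsilon^2)$.

These statements hold on every jackknife sample. The statistical error of $R_V$ and $R_A$ is therefore $O(\epsilon^2)$, as is the difference between any two source-sink separations. In particular, the error on $(1-|f_1|/c)/\epsilon^2$ stays finite as $\epsilon\to0$; its growth in that limit was the obstacle to the mass extrapolation in Ref.~\cite{Lin}. The corresponding protection at zero recoil is known~\cite{GLPS}. Eq.~\ref{eq:R} carries it to $q^2=0$, to $\Lambda\to p$ and to the axial ratio.

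\subsection{$V_{us}$ from Existing Data}

Eq.~\ref{eq:N} can already be used with published values of $f_1(0)$ and $g_1(0)$. The experiments report $\Gamma$ and $\hat r$. The most precise values of $\hat r$ come from unpolarized distributions~\cite{Dworkin,Hsueh}, and I treat the world averages as such measurements. I have not refitted any events.

To reconstruct $N$, I use the conventional shapes~\cite{GK}. These are dipoles with $M_V=0.97$~GeV for $\hat f_{1,2}$ and $M_A=1.25$~GeV for $\hat g_1$. For $w=\hat f_2/\hat f_1$, I take the value $0.97$ assumed in the $\Lambda$ experiments and the value $-0.97$ measured for $\Sigma^-$~\cite{PDG}. Integrating Eq.~\ref{eq:dist} and including radiative corrections gives
\begin{eqnarray}
\Gamma&=&|V_{us}\hat f_1(0)|^2\,K\,(I_V+\hat r^2I_A)(1+\delta_{\rm out})(1+\Delta_R),\label{eq:rate}\\
I_V&=&\int_0^1dx\,(1-x)^{3/2}h_V,\qquad
h_V=\sqrt{1-\eta^2x}\;\frac{(1+\beta\eta wx)^2+2x(\eta+\beta w)^2}{(1-b_Vx)^4},\nonumber\\
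I_A&=&\int_0^1dx\,(1-x)^{1/2}(1+2x)h_A,\qquad
h_A=\frac{(1-\eta^2x)^{3/2}}{(1-b_Ax)^4},\nonumber
\end{eqnarray}
where $b_{V,A}=(M_1-M_2)^2/M_{V,A}^2$. The powers $1,x,x^2,x^3$ integrate to $\frac25,\frac4{35},\frac{16}{315},\frac{32}{1155}$ in $I_V$ and to $\frac65,\frac47,\frac{16}{45},\frac{96}{385}$ in $I_A$. Table~\ref{tab:num} lists the Taylor coefficients and the other intermediate numbers.

\begin{table}
\begin{center}
\begin{tabular}{l|cc}
\hline\hline
 & $\Lambda\to p$ & $\Sigma^-\to n$\\
\hline
$M_1,\ M_2$ (MeV) & 1115.683, 938.272 & 1197.449, 939.565\\
Branching fraction ($10^{-4}$) & 8.30(12) & 10.17(34)\\
Lifetime ($10^{-10}$ s) & 2.617(10) & 1.479(11)\\
$\hat r$ & 0.718(15) & $-0.340(17)$\\
\hline
$K$ ($10^7$ s$^{-1}$) & 3.8073 & 22.508\\
$h_V$: coefficients of $x,x^2,x^3$ & 0.2725, 0.0294, 0.0023 & 0.2406, 0.0389, 0.0052\\
$h_A$: coefficients of $x,x^2,x^3$ & 0.0694, 0.0032, 0.0001 & 0.1484, 0.0145, 0.0012\\
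$I_V,\ I_A$ & 0.4327, 1.2408 & 0.4296, 1.2903\\
$\delta_{\rm out}$ & 0.0207 & $-0.0034$\\
$|V_{us}\hat f_1(0)|/c$ & 0.2225 & 0.2274\\
$N$ & 0.3355 & 0.2401\\
\hline
$|f_1(0)|/c$ & 0.9821(52)~\cite{BK} & 0.9571(60)~\cite{Sasaki}\\
$r=g_1(0)/f_1(0)$ & 0.6925(61)~\cite{BK} & $-0.287(52)$~\cite{GLPS}\\
$H$ in the isospin limit & 1.4631 & 0.9957\\
$H$ with $\Lambda$--$\Sigma^0$ mixing & 1.4563 & 0.9957\\
\hline
$|V_{us}|=N/H$ & 0.2304 & 0.2412\\
\hline\hline
\end{tabular}
\end{center}
\caption{Inputs and intermediate results. Experimental inputs are from Ref.~\cite{PDG}. The $\Lambda$ branching fraction is the average of $8.34(14)$~\cite{PDG} and $8.16(27)$~\cite{BES}.}\label{tab:num}
\end{table}

The intercept depends only weakly on the assumed shapes. At leading order the fit functions $1-x$ and $1+2x$ span all linear functions, so a linear error in $L+T$ is absorbed without biasing $N$. What matters is the coefficient of $x^2$. To first order in the small terms, and in units of $\hat f_1(0)^2$, it is
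\begin{equation}
c_2=-4b_V-2\beta\eta w-2(\eta+\beta w)^2+\hat r^2(8b_A-2\eta^2).
\end{equation}
Consider a fit that matches the rate and the mean of $x$. With weight $\sqrt{1-x}$, it replaces $x^2$ by $\frac89x-\frac8{63}$. An error $\delta c_2$ therefore shifts the intercept by
\begin{equation}
\left|\frac{\delta N}{N}\right|=\frac4{63}\,\frac{|\delta c_2|}{1+\hat r^2}.
\end{equation}
I vary each slope by 30\%, and $w$ by $0.24$, its distance from the lattice value $0.730(17)$ for $\Lambda\to p$~\cite{BK}. This gives $|\delta c_2|=0.06$ for $\Lambda$ and $0.09$ for $\Sigma^-$. I round the resulting errors up to 0.3\% and 0.6\%.

The long-distance radiative correction for a relativistic electron is~\cite{Sirlin67,WM}
\begin{equation}
\delta_{\rm out}=\pi\alpha Q_2+\frac{\alpha}{2\pi}\left[3\ln\frac{m_p}{2E_0}+\frac{81}{10}-\frac{4\pi^2}{3}\right],\qquad E_0=\frac{M_1^2-M_2^2}{2M_1},
\end{equation}
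up to recoil terms. The first term is the Coulomb attraction to a final baryon of charge $Q_2$. The short-distance logarithm in $\Delta_R$ is universal~\cite{Sirlin82}, and I use the neutron value $\Delta_R=0.0247$~\cite{Seng}. Its hadron-dependent part differs by only $0.002$ between the neutron and the pion~\cite{Feng}. I assign 0.5\% of the rate to this dependence and to the recoil terms.

The values of $|V_{us}\hat f_1(0)|/c$ in Table~\ref{tab:num} agree with $0.2224(34)$ and $0.2282(49)$ from Ref.~\cite{CSW}, which also applied both corrections. For $\Lambda\to p$ the total factor is $1.046$. Ref.~\cite{BK} uses $1.0105^2=1.021$, which is about the size of $1+\Delta_R$ alone; the difference is 1.2\% in $|V_{us}|$. Applying both of the smaller corrections listed in Ref.~\cite{White}, 1.6\% and 1.91\%, would raise my $\Lambda$ result by $0.0012$.

The lattice results assume isospin symmetry, so we must also include $\Lambda$--$\Sigma^0$ mixing~\cite{DvH,Karl}. Choose phases such that $(\sqrt3\Lambda+\Sigma^0)/2$ belongs to the $U$-spin triplet. Its vector coupling to the proton has magnitude $1/\sqrt2$, which requires $f_1^{\Sigma^0p}=-f_1^{\Lambda p}/\sqrt3$. Electromagnetism and a shift of $m_u$ are $U$-spin singlets. They therefore shift this state as they shift the neutron, and the $\Sigma^+$ as they shift the proton. The physical state is then $\Lambda+\theta\Sigma^0$, with
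\begin{equation}
\theta=\frac{(M_{\Sigma^0}-M_{\Sigma^+})-(M_n-M_p)}{\sqrt3\,(M_{\Sigma^0}-M_\Lambda)}=0.0148 .
\end{equation}
This gives $\delta f_1=-\theta f_1/\sqrt3$ and $\delta g_1=r_\Sigma\,\delta f_1$, so that
\begin{equation}
\frac{\delta H}{H}=-\frac{\theta}{\sqrt3}\,\frac{1+r_\Lambda r_\Sigma}{1+r_\Lambda^2}=-0.46\% .
\end{equation}
I assign it a 30\% error for higher orders in $SU(3)$ breaking.

Finally, the published lattice errors omit some effects, for which I add an allowance. The $\Lambda\to p$ calculation has one lattice spacing and no electromagnetic correction to the axial coupling; I allow 1.5\% on $r$ and 0.3\% on $f_1(0)$. The $\Sigma^-\to n$ value of $r$ is quenched; I allow 10\% beyond its quoted 18\%. These allowances are estimates. An error in $r$ enters $H$ with weight $r^2/(1+r^2)$, which is $0.32$ for $\Lambda$ and $0.08$ for $\Sigma^-$. In the total rate the weights would be about $0.6$ and $0.2$.

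\begin{table}
\begin{center}
\begin{tabular}{ll|cc}
\hline\hline
 & Source & $\Lambda\to p$ & $\Sigma^-\to n$\\
\hline
exp & Branching fraction and lifetime & 0.77 & 1.71\\
 & $\hat r$ & 0.54 & 0.77\\
lat & $f_1(0)$ & 0.53 & 0.63\\
 & $r$ & 0.29 & 1.38\\
th & Shape & 0.30 & 0.60\\
 & Radiative corrections & 0.25 & 0.25\\
 & Mixing & 0.14 & --\\
 & Allowance for omitted lattice effects & 0.57 & 0.76\\
\hline
 & Total & 1.32 & 2.61\\
\hline\hline
\end{tabular}
\end{center}
\caption{Errors on $|V_{us}|$ in percent, treated as uncorrelated within each channel}\label{tab:err}
\end{table}

With the errors in Table~\ref{tab:err}, the results are
\begin{eqnarray}
\Lambda\to p:&&|V_{us}|=0.2304(22)_{\rm exp}(14)_{\rm lat}(16)_{\rm th}=0.2304(30),\\
\Sigma^-\to n:&&|V_{us}|=0.2412(45)_{\rm exp}(37)_{\rm lat}(24)_{\rm th}=0.2412(63).
\end{eqnarray}
Neither uses a value of $g_2$. They differ by 1.5 standard deviations. Taking the shape and radiative errors as fully correlated between channels, and applying no scale factor, the weighted average is
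\begin{equation}\label{eq:final}
|V_{us}|=0.2324(28).
\end{equation}

Much of the gain in precision over $0.2339(41)$ comes from using all the branching-fraction data. Rescaling the BESIII result to the averaged branching fraction would give $0.2359(22)$, five standard deviations above the kaon value. That error grows to about $0.0031$ once the same lattice allowance is included. My $\Lambda$ value is lower by $0.0055$, half of which is due to the radiative correction, and it depends about half as strongly on the lattice axial coupling.

\section{Conclusion and Outlook}

Hyperon decays can be analyzed in the same way as $K_{l3}$ decay, with $\sqrt{f_1(0)^2+g_1(0)^2}$ in place of $f_+(0)$. This removes the need to know $g_2$. For three channels, Eq.~\ref{eq:master} expresses this quantity through forward axial charges and two double ratios, whose deviations from one and statistical errors are second order in $m_s-m_l$.

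With existing inputs I find $|V_{us}|=0.2324(28)$. The error is about 30\% smaller than that of the best earlier lattice-based hyperon result, and it covers more sources. In the $\Sigma^-\to n$ channel the total error is 2.6\%, where the form factor of Ref.~\cite{Lin} alone contributed 17\%. The average lies 1.4 standard deviations above the unitarity value and 2.8 above the kaon value. Hyperons remain more than three times less precise than kaons.

The degeneracy and the double-ratio identities are exact, but the theory errors in Table~\ref{tab:err} are estimates. I have not produced a new lattice value of $f_1(0)$, and only a simulation can show how much noise the ratios remove at physical quark masses. The most useful next step is $\Sigma^-\to n$. There, agreement with the kaon value would need $|g_1(0)/f_1(0)|\approx0.50$, far above the quenched result. A dynamical calculation of $R_V$ and $R_A$, together with a new measurement of the branching fraction, would show which input is responsible.

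\begin{thebibliography}{99}
\bibitem{PDG} S.~Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{CSW} N.~Cabibbo, E.~C.~Swallow and R.~Winston, Phys. Rev. Lett. {\bf 92}, 251803 (2004); Ann. Rev. Nucl. Part. Sci. {\bf 53}, 39 (2003).
\bibitem{GLPS} D.~Guadagnoli, V.~Lubicz, M.~Papinutto and S.~Simula, Nucl. Phys. B {\bf 761}, 63 (2007).
\bibitem{Lin} H.-W.~Lin, arXiv:0707.3647.
\bibitem{Sasaki} S.~Sasaki, Phys. Rev. D {\bf 96}, 074509 (2017).
\bibitem{BK} S.~Bacchio and A.~Konstantinou, Phys. Rev. Lett. {\bf 135}, 231901 (2025); numbers as given in Eqs.~(15) and (17) of arXiv:2507.09970.
\bibitem{BES} BESIII Collaboration, arXiv:2509.09266.
\bibitem{White} P.~Adlarson et al., arXiv:2610.03603.
\bibitem{Hashimoto} S.~Hashimoto et al., Phys. Rev. D {\bf 61}, 014502 (1999).
\bibitem{Becirevic} D.~Becirevic et al., Nucl. Phys. B {\bf 705}, 339 (2005).
\bibitem{GMS} D.~Guadagnoli, F.~Mescia and S.~Simula, Phys. Rev. D {\bf 73}, 114504 (2006).
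\bibitem{Boyle} P.~A.~Boyle et al., JHEP {\bf 05}, 016 (2007).
\bibitem{Kadeer} A.~Kadeer, J.~G.~K\"orner and U.~Moosbrugger, Eur. Phys. J. C {\bf 59}, 27 (2009).
\bibitem{Detmold} W.~Detmold, C.~Lehner and S.~Meinel, Phys. Rev. D {\bf 92}, 034503 (2015).
\bibitem{Hsueh} S.~Y.~Hsueh et al., Phys. Rev. D {\bf 38}, 2056 (1988).
\bibitem{SV} C.~T.~Sachrajda and G.~Villadoro, Phys. Lett. B {\bf 609}, 73 (2005).
\bibitem{DY} S.~D.~Drell and T.-M.~Yan, Phys. Rev. Lett. {\bf 24}, 181 (1970); S.~J.~Brodsky and S.~D.~Drell, Phys. Rev. D {\bf 22}, 2236 (1980).
\bibitem{AG} M.~Ademollo and R.~Gatto, Phys. Rev. Lett. {\bf 13}, 264 (1964).
\bibitem{Dworkin} J.~Dworkin et al., Phys. Rev. D {\bf 41}, 780 (1990).
\bibitem{GK} A.~Garc\'ia and P.~Kielanowski, {\it The Beta Decay of Hyperons}, Lect. Notes Phys. {\bf 222} (1985).
\bibitem{Sirlin67} A.~Sirlin, Phys. Rev. {\bf 164}, 1767 (1967).
\bibitem{WM} D.~H.~Wilkinson and B.~E.~F.~Macefield, Nucl. Phys. A {\bf 158}, 110 (1970).
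\bibitem{Sirlin82} A.~Sirlin, Nucl. Phys. B {\bf 196}, 83 (1982).
\bibitem{Seng} C.-Y.~Seng, M.~Gorchtein, H.~H.~Patel and M.~J.~Ramsey-Musolf, Phys. Rev. Lett. {\bf 121}, 241804 (2018).
\bibitem{Feng} X.~Feng, M.~Gorchtein, L.-C.~Jin, P.-X.~Ma and C.-Y.~Seng, Phys. Rev. Lett. {\bf 124}, 192002 (2020).
\bibitem{DvH} R.~H.~Dalitz and F.~von~Hippel, Phys. Lett. {\bf 10}, 153 (1964).
\bibitem{Karl} G.~Karl, Phys. Lett. B {\bf 328}, 149 (1994).
\end{thebibliography}

\end{document}
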